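\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\pp}{\partial}
\newcommand{\ov}{\overline}

\title{\bf Non commutative functional calculus:\\ tuples of unbounded operators and closed relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The $S$-functional calculus of a closed quaternionic operator was defined in \cite{cgss} when the $S$-resolvent set contains a real point, and in \cite{g1} when this set is not empty. We construct it for every $n$-tuple of closed operators on a Banach space $V$, and in fact for every closed right linear subspace of $V^{n+1}$, with no resolvent or density hypothesis. We prove a Cauchy formula, the spectral mapping theorem, the composition rule and uniqueness. For a single operator we also determine which isolated singularities at infinity can be allowed in general: they are exactly the poles.
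\end{abstract}

\section{Introduction}

Let $T$ be a closed right linear operator on a quaternionic Banach space $V$, and let $f$ be slice regular on the $S$-spectrum of $T$ and at infinity. Colombo, Gentili, Sabadini and Struppa \cite{cgss} defined $f(T)$ under the assumption that a real number $k$ lies in the $S$-resolvent set $\rho_S(T)$. They pass to the bounded operator $(T-k\mathcal I)^{-1}$, identify its spectrum, and show that the result does not depend on $k$ by proving
\begin{equation}\label{one}
f(T)=f(\infty)\mathcal I+\frac1{2\pi}\int_{\pp W_I}S^{-1}(s,T)\,ds_I\,f(s).
\end{equation}
Gantner \cite{g1} took (\ref{one}) as the definition, and so needed only $\rho_S(T)\ne\emptyset$. He also proved the product rule, the spectral mapping theorem and the composition rule; see \cite{g2} for one-sided spaces. Larger classes of functions are available under growth conditions on the resolvent \cite{acqs}, and there multivalued operators arise \cite{cms}. Without such conditions the theory is confined to one single-valued operator having a resolvent point, and to functions regular at infinity.

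This paper addresses these restrictions. To an arbitrary closed right linear subspace $T\subset V^{n+1}$, for instance the joint graph of $n$ closed operators, we attach a compact spectrum in projective space. Our main result, Theorem \ref{main}, gives a calculus for all functions slice regular near this spectrum. The calculus is characterized by three natural properties, satisfies the spectral mapping theorem for intrinsic functions, and is given by a Cauchy formula that reduces to (\ref{one}) when $n=1$. Theorem \ref{change} extends the transformation theorem of \cite{cgss} from $(s-k)^{-1}$ to maps between projective spaces, and so admits functions with poles. Theorem \ref{infty} shows that one cannot go further at infinity. For every intrinsic function with an essential singularity there, the exponential included, there is a closed densely defined operator with a real resolvent point for which no closed operator $f(T)$ acts correctly on eigenvectors.

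The results on tuples hold also for complex Banach spaces, where to our knowledge they are new. Taylor's calculus \cite{t1,t2} concerns bounded commuting tuples. Koszul complexes of unbounded tuples are studied in \cite{vas,iv}, and operators with commuting resolvents can be treated by Cayley transforms, as in \cite{as}. The closest work is that of Samuelsson \cite{sam}, who introduced spectra in projective space for tuples that can be represented by bounded commuting homogeneous coordinates. Like the point $k$ in \cite{cgss}, such coordinates lead back to the bounded theory. In Section 5 we give a triple of closed operators which has no such coordinates and on whose spectrum every regular rational function is constant, although the functions admitted by our calculus are dense in the continuous ones. For $n=1$ and complex scalars, relations and poles are classical \cite{bc,gin}.

The construction combines Beilinson's resolution of the diagonal of projective space \cite{bei} with the cohomological description of Taylor's calculus \cite{t2,ep,and}. The form $\beta$ below is an operator version of a known weight for integral formulas on projective space \cite{got}. The use of envelopes of holomorphy for uniqueness follows Zame \cite{zame} and Putinar \cite{put}. Passing to a complex structure given by right multiplication is an idea of \cite{g2}.

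\section{Preliminary results}

\subsection{Slice regular functions}

We write $e_0=1,e_1,e_2,e_3$ for the standard basis of $\hh$ and reserve $i$ for the imaginary unit of $\cc$. For $I\in\mathbb S=\{q\in\hh: q^2=-1\}$, let $z\mapsto z_I$ be the isomorphism of $\cc$ onto $L_I=\rr+I\rr$ that sends $i$ to $I$.

Let $\PP^n$, $n\ge1$, be complex projective space, with homogeneous coordinates $z_0,\dots,z_n$ and affine coordinates $s_j=z_j/z_0$ on $\cc^n\subset\PP^n$. Each $a\in\PP^n$ determines a point $a_I$ of quaternionic projective space. A set $U\subset\PP^n$ is \emph{symmetric} if it is invariant under conjugation, and its \emph{circularization} is $U_\hh=\{a_I:a\in U,\ I\in\mathbb S\}$. Thus $(\PP^1)_\hh=\hh\cup\{\infty\}$ and $(\cc^n)_\hh=\bigcup_IL_I^n$.

For open $U\subset \PP^n$, let $\widehat U\subset\cc^{n+1}\setminus\{0\}$ be the cone over $U$, and let $\OO_d(U)$ be the space of holomorphic functions on $\widehat U$ that are homogeneous of degree $d$. We put $\OO(U)=\OO_0(U)$. For a compact set the same symbols denote spaces of germs, and a map on germs is called continuous if it is continuous on each $\OO(U)$. We set $f^\#(z)=\ov{f(\bar z)}$.

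\begin{definition}
Let $U$ be open and symmetric. If $f=f^\#\in\OO(U)$, the function $a_I\mapsto f(a)_I$ on $U_\hh$ is called intrinsic, and is also denoted by $f$. A function on $U_\hh$ is left (right) slice regular if it has the form $\sum_{\nu=0}^3f_\nu e_\nu$ (respectively $\sum_{\nu=0}^3 e_\nu f_\nu$) with intrinsic $f_\nu$.
\end{definition}

The $f_\nu$ are uniquely determined. For $n=1$ these are the usual slice regular functions on axially symmetric open sets \cite{g1}.

\subsection{The case of bounded operators}

Let $b=(b_1,\dots,b_m)$ be elements of a commutative algebra, and let $C$ be a module, or a finite complex of modules, over this algebra. The Koszul complex $\Kos(b;C)$ is the total complex $\Lambda^\bullet\cc^m\otimes C$, whose Koszul differential is the contraction sending the basis vector $\varepsilon_r$ to $b_r$. We use three standard facts.
\begin{itemize}
\item[(K1)] Each element $\sum g_rb_r$ acts as zero on the homology of $\Kos(b;C)$. A homotopy is exterior multiplication by $\sum g_r\varepsilon_r$.
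\item[(K2)] If $\Kos(b;C)$ is exact, it stays exact when further elements are appended to $b$.
\item[(K3)] If $C$ has cohomology $X$ in degree zero and none in other degrees, then $\Kos(b;C)$ and $\Kos(b;X)$ have isomorphic homology modules, because the spectral sequence has a single row.
\end{itemize}
The Taylor spectrum $\sigma(b)$ of a bounded commuting tuple on a complex Banach space $X$ is the set of $s\in\cc^m$ for which $\Kos(b-s;X)$ is not exact. By Putinar's theorem \cite{put}, Taylor's calculus is the only continuous unital homomorphism $\OO(\sigma(b))\to\BB(X)$ that sends $s_r$ to $b_r$ and satisfies the spectral mapping theorem for all tuples of functions.

\subsection{Tools from complex analysis}

\begin{lemma}\label{local} {\rm (See \cite[\S2]{t1}.)}
Suppose that the differentials of a finite complex of Banach spaces depend holomorphically on a parameter, and that the complex is exact at a point $a$. Then it is exact at all points near $a$, and the complex of germs at $a$ of vector valued holomorphic functions is exact.
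\end{lemma}

\begin{lemma}\label{restrict}
Let $\mathcal C$ be a finite complex of fine sheaves on a manifold $U$, exact outside a closed set $S$. For every open $W$ with $S\subset W\subset U$, the restriction $\mathcal C(U)\to\mathcal C(W)$ induces an isomorphism in cohomology. If $S=\emptyset$, then $\mathcal C(U)$ is exact.
\end{lemma}
\begin{proof}
Fine sheaves are acyclic, which gives the last statement. In general put $W'=U\setminus S$. The sequence
$$0\to\mathcal C(U)\to\mathcal C(W)\oplus\mathcal C(W')\to\mathcal C(W\cap W')\to0$$
is exact, and the complexes $\mathcal C(W')$ and $\mathcal C(W\cap W')$ are exact.
\end{proof}

Let $\omega=\frac i{2\pi}\pp\bar\pp\log|z|^2$, so that $\int_{\PP^n}\omega^n=1$.

\begin{lemma}\label{bott}
Let $Y$ be a Banach space and $0\le p,k\le n$. The Dolbeault complex of $\Omega^p(p-k)\otimes Y$ on $\PP^n$ is exact if $p\neq k$. If $p=k$, its cohomology lies in degree $k$, and $y\mapsto[\omega^ky]$ is an isomorphism of $Y$ onto it.
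\end{lemma}
\begin{proof}
For $Y=\cc$ this is a case of Bott's formula \cite{bott}. Hodge theory gives $1=H+\bar\pp P+P\bar\pp$ on scalar forms, where $H$ is the harmonic projection and $P$ is continuous. The smooth $Y$-valued forms are the completed tensor product of the scalar ones with $Y$, so this identity extends to them.
\end{proof}

\section{Functional calculus for unbounded operators}

\subsection{The extended $S$-spectrum}

Let $V$ be a bilateral quaternionic Banach space, and let $\BB(V)$ be its algebra of bounded right linear operators.

\begin{definition}
A closed $n$-relation in $V$ is a closed right linear subspace $T\subset V^{n+1}$. A tuple of closed operators $T_1,\dots,T_n$ is identified with its joint graph
$$\Big\{(x,T_1x,\dots,T_nx): x\in\bigcap_j\mathcal D(T_j)\Big\}.$$
\end{definition}

Fix $I\in\mathbb S$, and let $X$ be $V$ with the complex structure $zx=xz_I$. All statements below that mention only $X$ hold, with the same proofs, for a closed complex subspace $T\subset X^{n+1}$ of any complex Banach space $X$.

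Put $D_0=X$. For $p\geq1$, let $D_p$ be the Banach space of families $x=(x_\alpha)$ in $X$, indexed by the $\alpha\in\mathbb N^{n+1}$ with $|\alpha|=p$, such that
$$(x_{\gamma+1_0},\dots,x_{\gamma+1_n})\in T\qquad\text{whenever }|\gamma|=p-1.$$
Here $1_j$ is the $j$-th unit multi-index. Thus $D_1=T$. The formula $(Z_jx)_\gamma=x_{\gamma+1_j}$ defines bounded commuting maps $Z_j:D_p\to D_{p-1}$, and $x_\alpha=Z^\alpha x$. We put $Z_j=0$ on $D_0$.

For a tuple of operators, $D_p$ is the space of vectors on which all products of at most $p$ of the $T_j$ are defined and independent of the order. Then $Z_0$ is the inclusion and $Z_j=T_j$ for $j\ge1$. Commutativity enters the theory only through these spaces.

For $a\in\PP^n$, let $a^\perp$ be the $n$-dimensional space of linear forms vanishing on the line $a$. Contraction with $\ell\mapsto\ell(Z)$ defines the complex
$$C_a:\quad 0\to\Lambda^na^\perp\otimes D_n\to\cdots\to a^\perp\otimes D_1\to D_0\to0 .$$
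For a tuple and a finite point $s$, it is the Koszul complex of the maps $x\mapsto T_jx-x(s_j)_I$ on the spaces $D_p$.

\begin{definition}
Let $\sigma(T)$ be the set of $a\in\PP^n$ for which $C_a$ is not exact. The extended $S$-spectrum of $T$ is $\ov\sigma_S(T)=\sigma(T)_\hh$.
\end{definition}

For a bounded commuting tuple, $\sigma(T)$ is the Taylor spectrum. Indeed $Z_0$ is then invertible, and $z_0\in a^\perp$ when $a$ is at infinity.

\begin{theorem}[Structure of the spectrum]\label{structure}
The set $\sigma(T)$ is compact, symmetric and independent of $I$. If $T$ is a single closed operator, then $\ov\sigma_S(T)\cap\hh=\sigma_S(T)$, and $\infty\in\ov\sigma_S(T)$ if and only if $\mathcal D(T)\ne V$.
\end{theorem}
\begin{proof}
Compactness follows from Lemma \ref{local}. Right multiplication $R_u$ by a unit quaternion $u$ preserves $T$, and is complex linear from the structure $I$ to the structure $u^{-1}Iu$. So $\sigma(T)$ does not depend on $I$. Replacing $I$ by $-I$ conjugates it, so it is symmetric.

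Let $n=1$. For finite $s$, the complex $C_s$ is $T-R_s:\mathcal D(T)\to V$, and
$$Q_s(T):=T^2-2\,{\rm Re}(s)T+|s|^2\mathcal I=(T-R_{\bar s})(T-R_s)=(T-R_s)(T-R_{\bar s}).$$
If $T-R_s$ is bijective, so is $T-R_{\bar s}$ by symmetry, and $Q_s(T)$ has a bounded inverse. Conversely, if $Q_s(T)$ is bijective, the two factorizations show that $T-R_s$ is bijective. Finally, $C_\infty$ is the inclusion $\mathcal D(T)\to V$.
\end{proof}

We say that a bounded operator \emph{preserves} $T$ if, acting on each component, it maps $T$ into $T$. A linear operator with this property acts on every $D_p$ and on every $C_a$.

\subsection{Construction of the calculus}

Let $\LL_k^{p,q}(U)$ be the space of smooth $(p,q)$-forms on $U$ with values in $\OO(p-k)\otimes D_p$. These are the $D_p$-valued $(p,q)$-forms on $\widehat U$ which are annihilated by contraction with the Euler field $\sum z_j\pp/\pp z_j$ and with its conjugate, and which are multiplied by $t^{p-k}$ under pull-back by $z\mapsto tz$. They vanish unless $0\le p,q\le n$. Put
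$$\delta=\sum_{j=0}^nZ_j\,\iota_{\pp/\pp z_j},\qquad\nabla=\delta+\bar\pp ,$$
where $\iota$ denotes contraction. The map $\delta$ sends $\LL_k^{p,q}$ to $\LL_k^{p-1,q}$ and anticommutes with $\bar\pp$, and $\delta^2=0$ because the $Z_j$ commute. Grading by $q-p$, we obtain a finite complex of fine sheaves $(\LL_k,\nabla)$. Multiplication by $g\in\OO_d(U)$ is a chain map $\LL_k(U)\to\LL_{k-d}(U)$.

By the Dolbeault lemma, whose usual proof applies to Banach valued forms, $\LL_k$ has the same cohomology sheaves as its subcomplex of holomorphic $(p,0)$-forms. Identifying $\ell$ with $d\ell$, we see that the fibre of this subcomplex at $a$ is $C_a$. Hence, by Lemma \ref{local},
\begin{equation}\label{exact}
\LL_k\ \text{ is exact outside }\ \sigma(T).
\end{equation}

The operator $\nabla$ also acts on forms whose coefficients are polynomials in $Z$, and it satisfies the Leibniz rule. We define
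$$\theta=\sum_j\frac{\bar z_j\,dz_j}{|z|^2},\qquad\lambda=\sum_j\frac{\bar z_jZ_j}{|z|^2},\qquad\beta=\nabla\theta=\lambda+2\pi i\,\omega .$$
Then $\nabla\beta=0$. The forms $\beta$ and $dz_j-z_j\theta$ are annihilated by both Euler contractions, and
\begin{equation}\label{ident}
\nabla(dz_j-z_j\theta)=Z_j-z_j\beta .
\end{equation}

\begin{lemma}\label{key}
Let $U\supset\sigma(T)$ be open and $0\le k\le n$. Then $\LL_k(U)$ has cohomology only in degree zero, and $x\mapsto[\beta^kx]$ is an isomorphism of $D_k$ onto $H^0(\LL_k(U))$. For $k\ge1$,
\begin{equation}\label{mult}
z_j[\beta^kx]=[\beta^{k-1}Z_jx].
\end{equation}
\end{lemma}
\begin{proof}
The $(p,p)$-component of $\beta^kx$ is $\binom kp(2\pi i\omega)^p\lambda^{k-p}x\in\LL_k^{p,p}$, so $\beta^kx$ is a cocycle of degree zero. By (\ref{exact}) and Lemma \ref{restrict} we may assume $U=\PP^n$.

The forms of holomorphic degree at most $p$ constitute a subcomplex $F_p$, and $F_p/F_{p-1}$ is the Dolbeault complex of $\Omega^p(p-k)\otimes D_p$. By Lemma \ref{bott}, $F_{k-1}$ and $\LL_k(\PP^n)/F_k$ are exact. So $\LL_k(\PP^n)$, $F_k$ and $F_k/F_{k-1}$ have the same cohomology. Now $\beta^kx$ lies in $F_k$ and has top component $(2\pi i\omega)^kx$, so Lemma \ref{bott} gives the first statement.

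The form $(dz_j-z_j\theta)\wedge\beta^{k-1}x$ belongs to $\LL_{k-1}$. By (\ref{ident}), its differential is $\beta^{k-1}Z_jx-z_j\beta^kx$.
\end{proof}

Taking $U=\emptyset$ and $k=0$, we see that $\sigma(T)\neq\emptyset$ unless $X=0$.

\begin{definition}
Let $f\in\OO(U)$, where $U\supset\sigma(T)$, and let $x\in X$. We define $f(T)x$ to be the unique $y\in X$ such that $fx-y=\nabla w$ for some $w\in\LL_0(U)$ of degree $-1$.
\end{definition}

The vector $f(T)x$ does not change when $U$ is shrunk.

\begin{theorem}\label{props}
The map $f\mapsto f(T)$ is a continuous unital homomorphism from $\OO(\sigma(T))$ to $\BB(X)$, with the following properties.
\begin{itemize}
\item[(a)] Each $f(T)$ preserves $T$.
\item[(b)] If $g\in\OO_{-1}(\sigma(T))$ and $x\in X$, then $\big((z_0g)(T)x,\dots,(z_ng)(T)x\big)\in T$.
\item[(c)] For $a\in\sigma(T)$, the operator $f(T)$ acts on the homology of $C_a$ as multiplication by $f(a)$.
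\item[(d)] If a bounded linear operator $B$ preserves $T$, then $Bf(T)=f(T)B$. If $B$ is conjugate linear instead and $\sigma(T)$ is symmetric, then $Bf(T)=f^\#(T)B$.
\end{itemize}
\end{theorem}
\begin{proof}
The definition transports to $X$ the $\OO(U)$-module structure of $H^0(\LL_0(U))$, so we have a unital homomorphism. Let $N$ be the Fr\'echet space of cocycles of degree zero in $\LL_0(U)$. The map $(y,w)\mapsto y+\nabla w$ is continuous and onto $N$, hence open, and $y=0$ on its kernel. So $y+\nabla w\mapsto y$ is continuous on $N$. The map $(f,x)\mapsto fx\in N$ is also continuous, which gives $\|f(T)\|\le C\sup_K|f|$ for some compact $K\subset U$.

(a) Lemma \ref{key} makes $D_0,\dots,D_n$ into $\OO(U)$-modules, and by (\ref{mult}) the $Z_j$ are module maps. Since $x_\alpha=Z^\alpha x$, the function $f$ acts on each component as $f(T)$. The case of $D_1$ is (a).

(b) We have $[gx]=[\beta y]$ for some $y\in T$, and then $[z_jgx]=[y_j]$ by (\ref{mult}). We also record that
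\begin{equation}\label{sym}
(z_jg)(T)y_k=(z_kg)(T)y_j\qquad\text{for all }y\in T,
\end{equation}
because both sides represent $z_jz_kg[\beta y]$.

(c) Let $\ell_1,\dots,\ell_n$ be a basis of $a^\perp$. Let $\mathcal C$ be the total complex of
$$0\to\Lambda^na^\perp\otimes\LL_n\to\cdots\to a^\perp\otimes\LL_1\to\LL_0\to0,$$
with the Koszul differential given by multiplication by the $\ell_r$. By Lemma \ref{key}, taking cohomology in $\LL_k(U)$ leaves a single row, namely $C_a$. So $\mathcal C(U)$ and $C_a$ have isomorphic homology as $\OO(U)$-modules.

Near any point other than $a$ some $\ell_r$ is invertible, so $\mathcal C$ is exact there. By Lemma \ref{restrict} we may replace $U$ by a small ball $W$ around $a$. On $W$ we can write $f-f(a)=\sum g_r\ell_r$ with $g_r\in\OO_{-1}(W)$. This function acts as zero on homology, by the homotopy in (K1).

(d) If $B$ is linear, apply it to $fx-y=\nabla w$. If $B$ is conjugate linear, take $U$ symmetric and replace each coefficient $u(z)$ of a form by $Bu(\bar z)$. This operation maps $\LL_0(U)$ to itself, commutes with $\nabla$, and sends $fx$ to $f^\#Bx$.
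\end{proof}

\begin{remark}\label{meaning}{\rm
For a tuple of operators, (b) with $g=f/z_0$ says that $T_jf(T)=(s_jf)(T)$ whenever $f,s_1f,\dots,s_nf$ are holomorphic near $\sigma(T)$. In particular, for $n=1$ and $c\notin\sigma(T)$, the function $(s-c)^{-1}$ is sent to $(T-c)^{-1}$. In top degree, (c) says that $f(T)x=f(s)x$ for a joint eigenvector $x$ with eigenvalue $s$.}
\end{remark}

\subsection{Spectral mapping and uniqueness}

\begin{theorem}\label{smt}
If $f=(f_1,\dots,f_m)$ with $f_r\in\OO(\sigma(T))$, then the Taylor spectrum of $f(T)=(f_1(T),\dots,f_m(T))$ is $f(\sigma(T))$.
\end{theorem}
\begin{proof}
It suffices to show that $\Kos(f(T);X)$ is exact if and only if $f$ has no zero on $\sigma(T)$. If $f$ has no zero there, choose $U\supset\sigma(T)$ on which it has none. The complex of sheaves $\Kos(f;\LL_0)$ is exact on $U$ by (K1). So $\Kos(f;\LL_0(U))$ is exact by Lemma \ref{restrict}, and $\Kos(f(T);X)$ is exact by (K3).

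Suppose now that $\Kos(f(T);X)$ is exact and that $f(a)=0$ for some $a\in\sigma(T)$. Let $f$ be holomorphic on $U$, and let $U_0$ be the component of $U$ containing $a$. We claim that there is a tuple $F$ in $\OO(U)$ such that
\begin{equation}\label{claim}
F(a)=0,\qquad\Kos(F(T);D_k)\ \text{ is exact for }0\le k\le n .
\end{equation}

First let $f=0$ on $U_0$, and let $\chi$ be the characteristic function of $U_0$. Then $f_r(T)\chi(T)=0$ for all $r$. By exactness the $f_r(T)$ have no common kernel, so $\chi(T)=0$. The function $F=1-\chi$ acts as the identity on each $D_k$, and (\ref{claim}) holds.

Otherwise, regard the $f_r$ as functions on the connected cone $\widehat U_0$. Some derivative $\pp^\alpha f_r$, $|\alpha|\ge1$, does not vanish on the line $a$. Choose $j$ with $z_j\ne0$ on $a$. For a suitable constant $c$, the functions
$$g=c\,z_j^{|\alpha|-1}\pp^\alpha f_r\in\OO_{-1}(U),\qquad u=z_jg\in\OO(U)$$
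satisfy $u(a)=1$. Put $F=(f,1-u)$, and let $H_k$ be the total homology of $\Kos(F(T);D_k)$. By (K2), $H_0=0$. By (K1), $u$ acts as the identity on $H_k$. By Lemma \ref{key}, the action of $u$ on $D_k$, $1\le k\le n$, is the composition of the module maps
$$D_k\xrightarrow{\ z_j\ }D_{k-1}\xrightarrow{\ g\ }D_k .$$
So $H_{k-1}=0$ implies $H_k=0$, and (\ref{claim}) follows.

By (\ref{claim}), the total complex $\Kos(F(T);C_a)$ is exact. On the other hand, let $p$ be the least index with $H_p(C_a)\ne0$. The homology of the total complex in degree $p$ is $H_p(C_a)/\sum_rF_r(T)H_p(C_a)$. By Theorem \ref{props}(c) this equals $H_p(C_a)$, a contradiction.
\end{proof}

For uniqueness we use the theorem of Fujita and Takeuchi \cite{fuj,tak}: the envelope of holomorphy of a domain in $\PP^n$ carrying a nonconstant holomorphic function is a Stein manifold, unramified over $\PP^n$. We also use the embedding theorem for Stein manifolds, Cartan's Theorems A and B, and Cartan's theorem that a closed ideal of entire functions contains every entire function that belongs to it locally.

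\begin{theorem}\label{unique}
Let $\Psi:\OO(\sigma(T))\to\BB(X)$ be a continuous unital homomorphism with properties {\rm(a), (b), (c)}. Then $\Psi(f)=f(T)$ for all $f$.
\end{theorem}
\begin{proof}
Write $\Phi(f)=f(T)$. By (d), the ranges of $\Phi$ and $\Psi$ commute. We use the following observation twice. If a bounded idempotent $E$ preserves $T$ and acts as zero on the homology of every $C_a$, then $E=0$. Indeed, the relation $T\cap(EX)^{n+1}$ in $EX$ has the exact complexes $EC_a$, so its spectrum is empty and $EX=0$.

Let $f\in\OO(U)$, where $U$ has finitely many components. Let $\chi$ be the characteristic function of one component $U_0$. The operator $R=\Phi(\chi)-\Psi(\chi)$ satisfies $R^3=R$. By (c), the observation applies to $R^2$, so $R=0$. Put $P=\Phi(\chi)=\Psi(\chi)$. It remains to prove $\Phi(\chi f)=\Psi(\chi f)$ when $f$ is not constant on $U_0$.

Let $\rho:M\to\PP^n$ be the envelope of holomorphy of $U_0$, and embed $M$ as a closed submanifold of $\cc^N$ by $h=(h_1,\dots,h_N)$. Restricting to $U_0$ and extending by zero, we regard $\Phi$ and $\Psi$ as continuous unital homomorphisms $\OO(M)\to\BB(PX)$. Put $B=\Phi(h)$ and $B'=\Psi(h)$. For an entire function $G(\zeta,\zeta')$ on $\cc^{2N}$, define $G(B,B')$ by its power series. Every element of $\OO(M)$ is the restriction of an entire function $F$, and by continuity $F(B)=\Phi(F|_M)$ and $F(B')=\Psi(F|_M)$.

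Let $\mathcal J$ be the closed ideal of those $G$ with $G(B,B')=0$. It contains $F(\zeta)$ and $F(\zeta')$ whenever $F|_M=0$. If $g,g'$ are holomorphic sections of $\rho^*\OO(-1)$, then (b) for $\Psi$ and (\ref{sym}) give $\Phi(z_jg)\Psi(z_kg')=\Phi(z_kg)\Psi(z_jg')$. So $\mathcal J$ contains an entire extension of
$$(z_jg)(\zeta)\,(z_kg')(\zeta')-(z_kg)(\zeta)\,(z_jg')(\zeta').$$
By Theorem A, these functions together generate at each point the ideal of the closed submanifold
$$Y=\{(\zeta,\zeta')\in M\times M:\rho(\zeta)=\rho(\zeta')\}.$$
Hence $\mathcal J$ contains every entire function vanishing on $Y$.

Since $\rho$ is unramified, the diagonal of $M$ is open and closed in $Y$. Choose an entire function $\epsilon$ equal to $0$ on the diagonal and to $1$ on the rest of $Y$. Then $E=\epsilon(B,B')P$ is an idempotent. All operators $G(B,B')P$ preserve $T$, because $T$ is closed. If $a\in\sigma(T)\setminus U_0$, then $P$ acts as zero on the homology of $C_a$. If $a\in\sigma(T)\cap U_0$, then $\epsilon$ lies in the ideal generated by the functions $\zeta_r-h_r(a)$ and $\zeta_r'-h_r(a)$, so $E$ acts as zero by (c). Thus $E=0$.

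Finally, let $F$ be an entire extension of $f|_{U_0}$. The function $(F(\zeta)-F(\zeta'))(1-\epsilon)$ vanishes on $Y$, so $F(B)=F(B')$.
\end{proof}

\subsection{The Cauchy formula and the quaternionic calculus}

For $u\in\LL_0$, let $u_p$ be its part of holomorphic degree $p$. The part of $\beta^n\wedge u$ of holomorphic degree $n$ is
$$\eta(u)=\sum_{p=0}^n\binom np(2\pi i\omega)^{n-p}\wedge\lambda^pu_p ,$$
which is an ordinary $X$-valued form on an open subset of $\PP^n$. We have $\nabla(\beta^n\wedge u)=\beta^n\wedge\nabla u$, and a form annihilated by the Euler contraction has no part of holomorphic degree $n+1$. Therefore
\begin{equation}\label{chain}
\eta(\nabla u)=\bar\pp\eta(u)=d\eta(u).
\end{equation}
By (\ref{exact}) and Lemma \ref{restrict}, for each $x\in X$ there is a form $v\in\LL_0(\PP^n\setminus\sigma(T))$ of degree $-1$ with $\nabla v=x$. We call it a \emph{resolvent form} of $x$.

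\begin{theorem}\label{cauchy}
Let $f\in\OO(U)$, and let $W$ be an open set with smooth boundary such that $\sigma(T)\subset W$ and $\ov W\subset U$. For every resolvent form $v$ of $x$,
\begin{equation}\label{formula}
f(T)x=\Big(\int_Wf\,\omega^n\Big)x-\frac1{(2\pi i)^n}\int_{\pp W}f\,\eta(v).
\end{equation}
\end{theorem}
\begin{proof}
Let $y=f(T)x$, write $fx-y=\nabla w$ on $U$, and let $v'$ be a resolvent form of $y$. On $U\setminus\sigma(T)$ the form $fv-v'-w$ is a cocycle, hence a coboundary. By (\ref{chain}) and Stokes' theorem,
\begin{align*}
\int_{\pp W}f\eta(v)&=\int_{\pp W}\eta(w)+\int_{\pp W}\eta(v')\\
&=(2\pi i)^n\Big(\int_W(fx-y)\,\omega^n-\int_{\PP^n\setminus W}y\,\omega^n\Big).
\end{align*}
Since $\int_{\PP^n}\omega^n=1$, this is (\ref{formula}).
\end{proof}

\begin{theorem}[The $S$-functional calculus]\label{main}
Let $T$ be any closed $n$-relation in $V$, and consider functions defined near $\ov\sigma_S(T)$.
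\begin{itemize}
\item[1.] For intrinsic $f$, the operator $f(T)$ belongs to $\BB(V)$, does not depend on $I$, and is given on every slice by (\ref{formula}). The map $f\mapsto f(T)$ is the only continuous unital real algebra homomorphism from the intrinsic functions to $\BB(V)$ that satisfies {\rm(a), (b), (c)}, with $g=g^\#$ in {\rm(b)}.
\item[2.] For every finite tuple $f$ of intrinsic functions, $\ov\sigma_S(f(T))=f(\ov\sigma_S(T))$.
\item[3.] For left slice regular $f=\sum f_\nu e_\nu$ put $f(T)x=\sum f_\nu(T)(e_\nu x)$. Then $f(T)\in\BB(V)$, and $(gf)(T)=g(T)f(T)$ for intrinsic $g$. For right slice regular $f$ put $f(T)=\sum e_\nu f_\nu(T)$. Then $(fg)(T)=f(T)g(T)$ for intrinsic $g$.
\item[4.] If $T$ is a closed operator with $\rho_S(T)\neq\emptyset$, and $f$ is left slice regular on $\sigma_S(T)\cup\{\infty\}$, then (\ref{one}) holds. So the calculus extends those of \cite{cgss} and \cite{g1}.
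\end{itemize}
\end{theorem}
\begin{proof}
Let $J\in\mathbb S$ be orthogonal to $I$. The map $R_J$ is conjugate linear on $X$ and preserves $T$. By (d) it commutes with $f(T)$ when $f=f^\#$, so $f(T)$ is right linear. The map $R_u$ intertwines the constructions for $I$ and $u^{-1}Iu$. As it commutes with $f(T)$, the two constructions give the same operator.

Every germ on $\sigma(T)$ is uniquely $f'+if''$ with $f',f''$ intrinsic, and there is a similar decomposition in $\OO_{-1}$. So a homomorphism as in part 1 extends complex linearly to one satisfying the hypotheses of Theorem \ref{unique}. This proves part 1. Part 2 follows from Theorem \ref{smt}, and part 3 from multiplicativity on intrinsic functions.

For part 4, it suffices to treat intrinsic $f$, since both sides of (\ref{one}) are right linear in $f$. Take $W$ symmetric with $\infty\in W$. In the affine coordinate $s$, a resolvent form is $v=ds\otimes(T-s)^{-1}x$, and
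$$\eta(v)=\frac{1+\bar sT}{1+|s|^2}(T-s)^{-1}x\,ds=(T-s)^{-1}x\,ds+\tau x,\qquad\tau=\frac{\bar s\,ds}{1+|s|^2}.$$
Since $d\tau=2\pi i\omega$ on $\cc$, Stokes' theorem on $W\cap\{|s|<r\}$ gives, as $r\to\infty$,
$$\int_Wf\omega=f(\infty)+\frac1{2\pi i}\int_{\pp W}f\tau .$$
So (\ref{formula}) becomes
$$f(T)x=f(\infty)x+\frac1{2\pi i}\int_{\pp W}f(s)(s-T)^{-1}x\,ds .$$
Here $(s-T)^{-1}=(R_{\bar s}-T)Q_s(T)^{-1}$, whereas the kernel in (\ref{one}) is $S^{-1}(s,T)=Q_s(T)^{-1}\bar s-TQ_s(T)^{-1}$, and $ds_I=-I\,ds$. If the weight $ds_If(s)$ at the point $s$ is $c$, the weight at $\bar s$ is $\bar c$. In both integrals these two points together contribute
$$\frac1\pi\Big({\rm Re}(\bar sc)\,Q_s(T)^{-1}x-{\rm Re}(c)\,TQ_s(T)^{-1}x\Big).$$
So the integrals are equal.
\end{proof}

\begin{remark}{\rm
For a bounded commuting tuple, $s_j(T)=T_j$ by Remark \ref{meaning}. By Theorem \ref{smt} and Putinar's theorem, our calculus is then Taylor's. At the other extreme, if $\sigma(T)=\PP^n$, only constants are admitted. We make no spectral mapping claim for functions that are not intrinsic, and we do not treat compactifications of $\cc^n$ other than $\PP^n$.}
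\end{remark}

\section{Changes of variables and singularities at infinity}

\begin{lemma}\label{homog}
Let $b=(b_0,\dots,b_m)$, $m\geq1$, be a bounded commuting tuple on $X$ with $0\notin\sigma(b)$. Then $[b]=\{(b_0x,\dots,b_mx):x\in X\}$ is closed. For this relation, $x\mapsto(b^\alpha x)_{|\alpha|=p}$ identifies $X$ with $D_p$, and $b_j$ with $Z_j$.
\end{lemma}
\begin{proof}
Exactness of the Koszul complex shows that $x\mapsto(b_jx)_j$ is injective, with the closed range $\{y:b_jy_k=b_ky_j\text{ for all }j,k\}$. This settles $p=1$, and iteration gives injectivity for all $p$. Suppose the statement holds for $p\ge1$, and let $y\in D_{p+1}$. Then $Z_jy=(b^\alpha x_j)_\alpha$ for some $x_j\in X$. From $Z_kZ_jy=Z_jZ_ky$ and injectivity we get $b_kx_j=b_jx_k$. So $x_j=b_jx$ for some $x$, and $y=(b^\alpha x)_\alpha$.
\end{proof}

\begin{theorem}\label{change}
Let $\phi_0,\dots,\phi_m\in\OO(\sigma(T))$, $m\ge1$, have no common zero on $\sigma(T)$, and let $\phi=[\phi_0:\dots:\phi_m]$ be the associated map into $\PP^m$. Then
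$$\phi(T)=\{(\phi_0(T)x,\dots,\phi_m(T)x):x\in X\}$$
is closed and depends only on the map $\phi$. Moreover
$$\sigma(\phi(T))=\phi(\sigma(T)),\qquad f(\phi(T))=(f\circ\phi)(T)\quad\text{for }f\in\OO(\phi(\sigma(T))).$$
If $\phi(\bar z)=\ov{\phi(z)}$, then $\phi(T)$ is a closed $m$-relation in $V$, independent of $I$.
\end{theorem}
\begin{proof}
By Theorem \ref{smt}, Lemma \ref{homog} applies to $b_r=\phi_r(T)$. Two choices of the $\phi_r$ differ by an invertible germ, so they give the same relation.

Let $a\in\PP^m$, let $\ell_1,\dots,\ell_m$ be a basis of $a^\perp$, and put $\psi_r=\ell_r(\phi_0,\dots,\phi_m)$. By Lemma \ref{homog}, the complex of $\phi(T)$ at $a$ is $\Kos(\psi(T);X)$. By Theorem \ref{smt}, it is exact if and only if $a\notin\phi(\sigma(T))$.

For the composition rule we apply Theorem \ref{unique} to $\Psi(f)=(f\circ\phi)(T)$. Property (a) holds because $\Psi(f)$ commutes with the $b_r$. Property (b) holds because $\Psi(z_rg)=b_r\,\big(g(\phi_0,\dots,\phi_m)\big)(T)$.

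For (c), by (K3) we must study the action of $f\circ\phi$ on the homology of $\Kos(\psi;\LL_0(U))$. The corresponding complex of sheaves is exact outside $\phi^{-1}(a)$. By Lemma \ref{restrict} we may replace $U$ by $\phi^{-1}(W)$, where $W$ is a small ball around $a$. There $f\circ\phi-f(a)$ lies in the ideal generated by the $\psi_r$, and (K1) applies.

If $\phi$ commutes with conjugation, the $\phi_r^\#$ define the same map as the $\phi_r$. By (d), $R_J$ preserves $\phi(T)$, which is therefore right linear. Independence of $I$ follows as in Theorem \ref{main}.
\end{proof}

\begin{remark}{\rm
For $n=1$, $k\in\rho_S(T)\cap\rr$ and $\phi=[1:(s-k)^{-1}]$, we recover the transformation theorem of \cite{cgss} and its definition of $f(T)$. If $T=[b]$, we may apply Theorem \ref{change} to the bounded tuple $b$ and to the projection $\pi:\cc^{n+1}\setminus\{0\}\to\PP^n$. This gives $f(T)=(f\circ\pi)(b)$, the calculus obtained from bounded homogeneous coordinates.}
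\end{remark}

\begin{remark}\label{poles}{\rm
Let $n=1$ and $\sigma(T)\ne\PP^1$. Then Theorem \ref{change} applies to every function $f$ meromorphic near $\sigma(T)$. Indeed, fix $c\in\cc\setminus\sigma(T)$. Let $\phi_0$ be a rational function whose zeros are the poles of $f$ on $\sigma(T)$, with their multiplicities, and which has no pole except at $c$. Put $\phi_1=f\phi_0$. So every intrinsic meromorphic $f$ defines a closed right linear relation $f(T)$, for which the spectral mapping theorem and the composition rule hold.}
\end{remark}

The next theorem shows that poles are the only isolated singularities at infinity that can be admitted for all closed operators.

\begin{theorem}\label{infty}
Let $f$ be intrinsic on $\{|q|>R\}$, where $R>0$.
\begin{itemize}
\item[1.] Suppose that $f$ has at most a pole at infinity. For every closed operator $T$ with $\sigma_S(T)\subset\{|q|>R\}$, the relation $f(T)$ is a closed operator, and $f(T)x=xf(s)$ whenever $Tx=xs$ and $x\neq0$.
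\item[2.] Suppose that $f$ has an essential singularity at infinity. Then there is a closed densely defined operator $T$ on a quaternionic Hilbert space $V\neq0$, with $\sigma_S(T)\subset\{|q|>R\}$, such that the pairs $(x,xf(s))$ with $Tx=xs$ span a dense subspace of $V\times V$. In particular, no closed operator acts on the eigenvectors of $T$ as in part 1.
\end{itemize}
\end{theorem}
\begin{proof}
1. Let $d\geq0$ be the order of the pole. Take $\phi_0=s^{-d}$ and $\phi_1=f\phi_0$. Since $\phi_0(T)=T^{-d}$ is injective, $f(T)$ is a closed operator with domain $\mathcal D(T^d)$. If $Tx=xs$, choose $I$ with $s\in L_I$. Then $\phi_r(T)x=x\phi_r(s)$ by Remark \ref{meaning}, so $f(T)x=xf(s)$.

2. Let $\Omega_0=\{z\in\cc:|z|>R+1\}$, and fix a closed disc $\Delta\subset\Omega_0$. Let $d\mu=|z|^{-4}dA$, which is area measure in the coordinate $1/z$. We choose real numbers $r_k$, with $r_1>4\max_\Delta|z|$ and $r_{k+1}>4r_k$, and put
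$$\Omega_k=\Omega_0\setminus\bigcup_{j\le k}\{|z-r_j|\le r_j/2\},\qquad\Omega=\bigcap_k\Omega_k .$$
These sets are open, connected and symmetric.

Given $r_1,\dots,r_k$, we take $r_{k+1}$ so large that the following holds on $G_k=\Omega_k\cap\{|z|<r_{k+1}/2\}$:
$$h\in\OO(G_k),\quad\int_{G_k}(|h|^2+|fh|^2)\,d\mu\le1\quad\Longrightarrow\quad\max_\Delta|h|\le1/k .$$
This is possible. Otherwise Montel's theorem and Fatou's lemma would give a nonzero $h\in\OO(\Omega_k)$ with $h$ and $fh$ in $L^2(\mu)$. Both would have removable singularities at infinity, and $f$ would be meromorphic there.

Let $Y$ be the Hilbert space of holomorphic functions in $L^2(\Omega,\mu)$. It contains the constants. Since $G_k\subset\Omega$ for all $k$,
\begin{equation}\label{nomult}
h\in Y,\ fh\in Y\quad\Longrightarrow\quad h=0 .
\end{equation}
Multiplication by $z$, on its maximal domain, is a closed operator $M$ on $Y$ with spectrum in $\ov\Omega$. The functions $r_k/(r_k-z)$ are bounded by $2$ on $\Omega$, tend pointwise to $1$, and multiply $Y$ into $\mathcal D(M)$. So $M$ is densely defined. Hence $T=M^*$ is closed and densely defined, with spectrum in $\ov\Omega$.

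The reproducing kernels $\kappa_w$, $w\in\Omega$, satisfy $T\kappa_w=\bar w\kappa_w$. If $(h_1,h_2)$ is orthogonal to all pairs $(\kappa_w,f(\bar w)\kappa_w)$, then $h_1+fh_2=0$, because $f(\bar w)=\ov{f(w)}$. By (\ref{nomult}), $h_1=h_2=0$. So these pairs span a dense subspace of $Y\times Y$.

Finally, the conjugation $h\mapsto h^\#$ commutes with $M$ and with $T$. So $Y=Y_\rr\otimes\cc$, and $T$ is the complexification of an operator on $Y_\rr$. Its right linear extension to $V=Y_\rr\otimes\hh=Y\oplus YJ$ has all the required properties.
\end{proof}

\section{An example}

We show that Theorem \ref{main} applies to tuples that are out of reach of the reductions to the bounded case mentioned in the introduction.

Let $S\subset\PP^n$ be compact and symmetric, and let $V=C(S,\hh)$. Let complex functions act on $V$ by left multiplication through $L_I$, and put
$$T=\{y\in V^{n+1}:z_jy_k=z_ky_j\text{ for all }j,k\}.$$
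If $S\cap\cc^n$ is dense in $S$, this is the joint graph of the closed operators $T_j$ of multiplication by $s_j$, on their maximal domains.

Write $x=x'+Jx''$ with $L_I$-valued $x',x''$. The map $x\mapsto(x'(z),x''(\bar z))$ identifies $X$ with $C(S)^2$. Then $D_p$ is the space of continuous sections of $\OO(-p)\oplus\OO(-p)$ over $S$, and $Z_j$ is multiplication by $z_j$.

Let $\ell_1,\dots,\ell_n$ be a basis of $a^\perp$. If $a\notin S$, the functions $g_r=\ov{\ell_r}/\sum_t|\ell_t|^2$ are continuous and homogeneous of degree $-1$ over $S$, and $\sum g_r\ell_r=1$. So $C_a$ is exact. If $a\in S$, evaluation at $a$ defines a nonzero map on $H_0(C_a)$. Hence $\sigma(T)=S$, and (c) shows that $f(T)$ is multiplication by $f$. In particular, every compact symmetric set is a spectrum.

\begin{theorem}
Let $S\subset\PP^3$ be the image of the map
$$[u:v]\mapsto\big[\,u(|u|^2+|v|^2):v(|u|^2+|v|^2):u^2\bar v:v^2\bar u\,\big],\qquad[u:v]\in\PP^1,$$
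and let $T=(T_1,T_2,T_3)$ be the triple of closed operators just described. Then:
\begin{itemize}
\item[1.] $\OO(\sigma(T))$ is dense in $C(\sigma(T))$;
\item[2.] $\sigma_S(T_1)=\hh$, and every rational function holomorphic near $\sigma(T)$ is constant;
\item[3.] $T$ is not of the form $[b]$ for any tuple $b$ as in Lemma \ref{homog}.
\end{itemize}
\end{theorem}
\begin{proof}
Since $[z_0:z_1]=[u:v]$ on $S$, the set $S$ is an embedded sphere on which $\OO(1)$ has degree one. It is symmetric, and its finite part is the dense subset
$$\Big\{\Big(t,\frac{\bar t}{1+|t|^2},\frac{t^2}{1+|t|^2}\Big):t\in\cc\Big\}.$$
The $\bar t$-derivative of the second coordinate is $(1+|t|^2)^{-2}\neq0$. The chart $v=1$ is treated in the same way, so $S$ is totally real. On a compact totally real submanifold, the functions holomorphic in a neighbourhood are dense in the continuous functions \cite{hw}. This proves part 1.

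For each $c\in\cc$, the functions in the range of $T_1-c$ vanish at the point $t=c$, so $\sigma_S(T_1)=\hh$. A homogeneous polynomial of degree $d\ge1$ with no zero on $S$ would trivialize $\OO(d)|_S$, which has degree $d$. So the polar set of every nonconstant rational function meets $S$. This proves part 2.

Suppose that $T=[b]$. Each $b_j$ preserves $T$, so by (d) it commutes with every $f(T)$. By part 1 it commutes with all multiplications by elements of $C(S)$. Thus $x\mapsto(b_jx)_j$ is an isomorphism of $C(S)$-modules from $C(S)^2$ onto $D_1$. The bundle $\OO(-1)\oplus\OO(-1)$ would then be trivial on $S$, whereas it has degree $-2$.
\end{proof}

\end{document}
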